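\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\oo}{\overline\Omega}
\newcommand{\into}{\int_\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Instantaneous positivity and smoothness in optimal transport\\ and planning problems with entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the curves of probability measures which minimize kinetic energy plus entropy in a smooth bounded domain of $\R^d$. Such curves are known to be smooth when the domain is convex and the two marginals are positive and Lipschitz. We prove that none of these conditions is needed at intermediate times. In any dimension, in any smooth bounded connected domain, and for any two probability measures, the optimal density is strictly positive and smooth for $0<t<T$, with bounds independent of the marginals. The result extends to mean-field planning problems with non-radial Hamiltonians and congestion terms, whenever the minimal cost is finite. The main tool is a gradient estimate, local in time, obtained by doubling the variables.
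\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain with outward normal $\nu$, and let $m_0,m_1$ be probability measures on $\oo$. Following Benamou and Brenier \cite{BB}, the optimal transport from $m_0$ to $m_1$ can be seen as a curve of least kinetic energy. This article concerns the problem in which the entropy of the curve is added to the cost:
\begin{equation}\label{model}
\min\ \int_0^T\!\!\into m\Big(\frac{|v|^2}2+\vep\log m+V(x)\Big)dx\,dt,\qquad
\begin{cases} m_t-\dive(mv)=0,\\ mv\cdot\nu=0\ \text{ on }\partial\Omega,\\ m(0)=m_0,\ m(T)=m_1.\end{cases}
\end{equation}
Here $\vep>0$ is fixed. Formally, the optimal velocity is $v=Du$, the optimal density is given by $\vep\log m=-u_t+\frac12|Du|^2-V$, and the continuity equation becomes
\begin{equation}\label{ellmodel}
u_{tt}-2Du\cdot Du_t+D^2u\,Du\cdot Du+\vep\Delta u=DV\cdot Du .
\end{equation}
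This reduction to an elliptic equation in space and time is due to P.-L. Lions \cite{Lions}. It was developed for mean field games by Mu\~noz \cite{Mu}, and for \eqref{model} by Porretta \cite{Po}. In \cite[Theorem 1.1]{Po} the minimizer is shown to be positive and smooth, provided that $\Omega$ is convex and that $m_0,m_1$ are Lipschitz and strictly positive in $\oo$.

These assumptions give a gradient bound at $t=0,T$, which the maximum principle then carries inside. It is asked in \cite[Section 6.3]{Po} whether the gradient bound for $u$ and the lower bound for $m$ can be localized in time, so that positivity is created by the entropy and need not be inherited from the data. We show that this is so, and that the convexity of the domain can be dropped as well.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary, and let $V\in W^{2,\infty}(\Omega)$. For every $m_0,m_1\in\cP(\oo)$, problem \eqref{model} has a unique minimizer $(m,v)$. We have $v=Du$, where
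\[
u\in C^{2,\alpha}_{loc}((0,T)\times\oo),\qquad m\in C^{1,\alpha}_{loc}((0,T)\times\oo)\qquad\text{for all }\alpha\in(0,1),
\]
and $u$ solves \eqref{ellmodel} with $Du\cdot\nu=0$ on $\partial\Omega$. For every $s\in(0,T/2)$ there is a constant $C_s$, independent of $m_0$ and $m_1$, such that
\begin{equation}\label{bounds}
\frac1{C_s}\le m\le C_s,\qquad |u_t|+|Du|\le C_s\qquad\text{in }[s,T-s]\times\oo .
\end{equation}
If $V\in C^\infty(\oo)$, then $u,m\in C^\infty((0,T)\times\oo)$.
\end{theorem}

For instance, the marginals may be Dirac masses lying on opposite sides of an obstacle. Theorem \ref{thm1} is a special case of a result on the mean-field planning system
\begin{equation}\label{sys}
\begin{cases}
-u_t+H(Du)=f(m)+\vep\log m+V&\text{in }(0,T)\times\Omega,\\
m_t-\dive(mH_p(Du))=0&\text{in }(0,T)\times\Omega,\\
H_p(Du)\cdot\nu=0&\text{on }(0,T)\times\partial\Omega .
\end{cases}
\end{equation}
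This is the optimality system for the action
\begin{equation}\label{action}
\cB(m,v)=\iint \big(mL(v)+F(m)+Vm\big)\,dx\,dt,\qquad F(r)=\int_0^r(f(y)+\vep\log y)\,dy,
\end{equation}
where $L$ is the Legendre transform of $H$. The assumptions below are stated in Section \ref{not}. They allow any smooth uniformly convex $H$ with bounded second and third derivatives, and every power $f(m)=m^\theta$, $\theta>0$.

\begin{theorem}\label{thm2}
Let $\Omega$ and $V$ be as in Theorem \ref{thm1}. Assume \eqref{H} and \eqref{f0}; if $\Omega$ is not convex, assume also \eqref{fdoub}. Let $m_0,m_1\in\cP(\oo)$ be joined by some admissible curve of finite action.

Then $\cB$ has a unique minimizer $(m,v)$ among the curves joining $m_0$ to $m_1$. We have $v=H_p(Du)$, where $(u,m)$ is a classical solution of \eqref{sys} with the regularity stated in Theorem \ref{thm1}. The bounds \eqref{bounds} hold, and $C_s$ depends on the marginals only through an upper bound for $\min\cB$. Up to a constant added to $u$, there is no other positive classical solution with finite action and with these marginals.

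The action can be made finite whenever $F(m_0),F(m_1)\in L^1(\Omega)$. If $f(r)\le C(1+r^\theta)$ for some $0<\theta<2/d$, then $\min\cB$ is bounded uniformly over all $m_0,m_1\in\cP(\oo)$.
\end{theorem}

Let us compare this with earlier work. Classical solutions of \eqref{sys} are obtained in \cite[Theorem 1.3]{Po} for convex $\Omega$, radial $H$, and positive Lipschitz marginals. Theorem \ref{thm2} removes these three restrictions for $0<t<T$, at the price of mild conditions on $f$. It says nothing about regularity at $t=0,T$, which \cite{Po} provides under its assumptions and which fails for general marginals.

For marginals that may vanish, local upper bounds for $m$ in convex domains were proved by Lavenant and Santambrogio \cite{LaSa} and in \cite{Po}. A gradient bound which degenerates as $m\to0$ is given in \cite[Theorem 6.5]{Po}. On compact manifolds, Bocchi and Porretta \cite{BP} treat $L^1$ marginals. They obtain locally bounded weak solutions with $m>0$ almost everywhere, while their smoothness result still requires positive Lipschitz data. To our knowledge, strict positivity and smoothness from vanishing data were known only for $d=1$. They were proved by Cardaliaguet, Mu\~noz and Porretta \cite{CMP} for continuous marginals on the circle, and on the line under symmetry and monotonicity assumptions.

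The proof has two main parts. In the first one we replace the Bernstein method by a doubling of variables. Equation \eqref{ellmodel} degenerates as $|Du|\to\infty$, but its principal coefficients depend only on $Du$. They almost coincide at the two points selected by the doubling, and the term $\vep\Delta u$ then gives a definite gain. This mechanism goes back to Ishii and Lions \cite{IL}, and it corresponds to coupling by reflection \cite{LR,PP}; test functions for nonlinear Neumann conditions appear in \cite{Ba}. Our test function is built on the action $\tau L((x-y)/\tau)$, with $\tau$ as an extra variable. This fits the boundary condition for any $H$, and a logarithmic penalization in $\tau$ absorbs the errors due to the curvature of $\partial\Omega$.

When $f\ne0$ the coefficients also depend on $m$, and we need to know beforehand that $m$ is small where $|Du|$ is large. This is the second part. It starts from the identity behind the displacement convexity estimates of \cite{GoSe,Po}. In a non-convex domain that identity has a boundary term of the wrong sign. We control it by proving that all the moments of $|Du|$ with respect to $m$ are bounded, which is possible because $u$ is bounded.

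Section \ref{not} contains the assumptions and some preliminary lemmas. In Section \ref{pot} we bound $u$, in Section \ref{dens} we bound $m$ from above, and in Section \ref{grad} we prove the gradient estimate and the lower bound for $m$. The theorems are proved in Section \ref{exi}, through an approximation by time-periodic problems.

\section{Notations and assumptions}\label{not}

Throughout, $\Omega$ is a bounded connected open set with $C^\infty$ boundary. We write $D$ for the gradient in $x$ and $\cD=(\partial_t,D)$. The Hamiltonian $H\in C^\infty(\R^d)$ satisfies, for some $\alpha_H,\beta_H>0$,
\begin{equation}\label{H}
\alpha_HI\le H_{pp}\le\beta_HI,\qquad |H_{ppp}|\le\beta_H .
\end{equation}
Let $p_0$ be the minimum point of $H$. Subtracting $p_0\cdot x+H(p_0)t$ from $u$ replaces $H$ by $H(\cdot+p_0)-H(p_0)$, and changes the action by a bounded constant which depends only on the marginals. So we assume $H(0)=0$ and $H_p(0)=0$. Then $H(p)$, $|H_p(p)|^2$ and $L(p)$ are all comparable to $|p|^2$.

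The function $f\in C^\infty(0,\infty)$ is nondecreasing and, for some $\gamma>0$,
\begin{equation}\label{f0}
rf'(r)+r^2|f''(r)|\le Cr^\gamma\qquad\text{for }0<r\le1 .
\end{equation}
In particular $f(0^+)$ is finite. We set
\[
g(r)=f(r)+\vep\log r,\qquad \chi(r)=rg'(r)\ge\vep,\qquad \pi(r)=rg(r)-F(r)=\int_0^r\chi .
\]
The condition used in non-convex domains is
\begin{equation}\label{fdoub}
\chi(r)\le C\chi(r')\qquad\text{whenever }0<r\le2r'.
\end{equation}
It holds if $\chi$ is bounded, and if $f$ is a finite sum of positive powers with positive coefficients.

A pair $(\mu,v)$ is an \emph{admissible curve} on $[t_1,t_2]$ if $\mu:[t_1,t_2]\to\cP(\oo)$ is weakly continuous, $\mu(t)$ has a density for a.e.\ $t$, $\iint\mu|v|^2<\infty$, and
\[
\Big[\int_{\oo}\xi\,d\mu(t)\Big]_{t_1}^{t_2}=\iint\mu\,(\xi_t-v\cdot D\xi)\qquad\text{for all }\xi\in C^1([t_1,t_2]\times\oo).
\]
We use the following standard facts (see \cite{BB,Sa}). The action is convex in $(\mu,\mu v)$. A sequence with bounded action has a subsequence along which $(\mu,\mu v)$ converges weakly in $L^1$ and $\mu(t)$ converges weakly for every $t$. The limit is admissible, and the action is lower semicontinuous under this convergence. Time reversal preserves the finiteness of the action, since $L(-v)\le CL(v)$.

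Let $(u,m)$ be a classical solution of \eqref{sys} on $[t_1,t_2]\times\oo$, and let $(\mu,v)$ be admissible. Taking $\xi=u$ gives
\begin{equation}\label{verif}
\cB(\mu,v)+\Big[\int_{\oo} u\,d\mu(t)\Big]_{t_1}^{t_2}
=\iint\mu\big(L(v)+H(Du)-v\cdot Du\big)+F(\mu)-g(m)\mu\ \ge\ -\iint\pi(m),
\end{equation}
with equality if and only if $\mu=m$ and $v=H_p(Du)$.

The next lemma builds competitors from the heat flow, as in \cite{BP}.

\begin{lemma}\label{heat}
Let $\tau>0$ and $\mu\in\cP(\oo)$. Assume that either {\rm(i)} $\into F(\mu)\le K$, or {\rm(ii)} $f(r)\le C(1+r^\theta)$ with $0<\theta<2/d$. Then $\mu$ can be joined to the uniform measure in time $\tau$, in either direction, with action bounded by a constant. This constant depends on $\mu$ only through $K$ in case {\rm(i)}, and is independent of $\mu$ in case {\rm(ii)}.
\end{lemma}

\begin{proof}
Let $\mu_r$ be the Neumann heat flow starting from $\mu$. Set $e(r)=\into\mu_r\log(|\Omega|\mu_r)\ge0$ and $I(r)=-e'(r)=\into|D\mu_r|^2/\mu_r$. We have $\|\mu_r\|_\infty\le C(1+r^{-d/2})$, and $I(r)\le Ce^{-cr}$ for $r\ge1$. For $a\ge1$ let $r(t)=(t/(\tau-t))^a$. The curve $\mu_{r(t)}$ has velocity $r'D\log\mu_r$, and its kinetic energy is at most
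\[
C\int_0^\infty r^{1-1/a}(1+r^{1/a})^2I(r)\,dr .
\]
In case (i) take $a=1$, and use $\int_0^1I\le e(0)\le C(1+|K|)$ and $\into F(\mu_r)\le K$. In case (ii) take $1<a<2/(d\theta)$. Since $e(r)\le C(1+|\log r|)$, an integration by parts bounds the kinetic energy. Moreover $\into F(\mu_{r(t)})\le C(1+t^{-ad\theta/2})$, which is integrable.
\end{proof}

This proves the last paragraph of Theorem \ref{thm2}. We also need a form of the De Giorgi--Stampacchia lemma \cite{St}. From now on
\[
\sigma=\frac1{2(d+1)} .
\]

\begin{lemma}\label{DG}
Let $z$ be Lipschitz on $[t_1,t_2]\times\oo$, with $z\le k_0$ for $t=t_1,t_2$, and let $A_k=\{z>k\}$. Suppose that, for some $a,R>0$ and all $k\ge k_0$, the function $\zeta=(z-k)_+$ satisfies
\[
\iint\big(a^{-1}|\zeta_t|+|D\zeta|+\zeta\big)\le R\,|A_k|^{1-\sigma}.
\]
Then $z\le k_0+CR\,(a^2|A_{k_0}|)^\sigma$, where $C$ depends only on $\Omega$.
\end{lemma}

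\begin{proof}
After rescaling time by the factor $a$, the embedding $W^{1,1}(\R\times\Omega)\subset L^{(d+1)/d}$ gives $\|\zeta\|_{(d+1)/d}\le Ca^{2\sigma}R|A_k|^{1-\sigma}$. Hence $y(k)=\iint\zeta$ satisfies $y\le Ca^{2\sigma}R|A_k|^{1+\sigma}$. Since $y'=-|A_k|$, integrating this differential inequality shows that $y$ vanishes at the stated level.
\end{proof}

Finally we recall an iteration lemma \cite[Chapter V, Lemma 3.1]{Gi}. If $\Theta\ge0$ is bounded on $[s_0,2s_0]$ and
\begin{equation}\label{iter}
\Theta(s+\delta)\le\tfrac12\Theta(s)+C\delta^{-a}\qquad\text{for }s_0\le s<s+\delta\le2s_0,
\end{equation}
then $\Theta(2s_0)$ is bounded in terms of $C,a,s_0$ only.

\section{Bounds for the potential}\label{pot}

In Sections \ref{pot}--\ref{grad} we assume \eqref{H}, \eqref{f0} and \eqref{fdoub}, and we allow a smooth potential $V=V(t,x)$. We consider a solution $(u,m)$ of \eqref{sys}, smooth in $(0,T)\times\oo$, such that
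\begin{equation}\label{class}
m>0,\qquad \into m(t)=1,\qquad \int_0^T\!\!\into mL(H_p(Du))+F(m)\le\mathcal E,\qquad\into u(T/2)\,m(T/2)=0 .
\end{equation}
We set $Q_s=[s,T-s]\times\oo$ and fix an arbitrary $0<s_0<\min(1,T/4)$. The constants $c,C>0$ depend only on $s_0,\Omega,T,\vep,H,f,\mathcal E$ and on the $W^{1,\infty}$ norm of $V$ in $(t,x)$. Since $s_0$ is arbitrary, a bound proved in $Q_{2s_0}$ can later be used in $Q_{s_0}$.

Whenever $s_0\le s<s+\delta\le2s_0$, we denote by $\eta(t)\in[0,1]$ a smooth cut-off function. It equals $1$ on $[s+\delta,T-s-\delta]$, is supported in $[s+\delta/2,T-s-\delta/2]$, and satisfies $|\eta'|\le4/\delta$. We write
\[
w=g(m),\quad \chi=\chi(m),\quad b=H_p(Du),\quad S=H_{pp}(Du),\quad h=1+H(Du),\quad X=\partial_t-b\cdot D .
\]
The system gives
\begin{equation}\label{Xid}
Xu=-(w+V+L(b)),\qquad XDu=-D(w+V),\qquad Xw=\chi\dive b .
\end{equation}
It also gives, for Lipschitz functions $\zeta$ with compact support in time,
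\begin{equation}\label{cons}
\iint m\,X\zeta=0 .
\end{equation}

By \eqref{fdoub} we have $\pi(r)\le Cr\chi(r)$. For $r\ge4$, we use $F''(y)=\chi(y)/y\ge c\chi(r)/r$ on $[r/4,r/2]$ in Taylor's formula at $1$, and we get $F(r)\ge cr\chi(r)-Cr$. Therefore \eqref{class} implies
\begin{equation}\label{energy}
\int_0^T\!\!\into \big(mL(b)+|F(m)|+m\chi+\pi(m)+m|w|+w_+\big)\le C .
\end{equation}

\begin{proposition}\label{ubound}
We have $|u|\le C$ in $Q_{2s_0}$.
\end{proposition}

\begin{proof}
\emph{Step 1 (an integral bound).} Since $\frac d{dt}\into um=\into mXu$, \eqref{Xid} and \eqref{energy} give $|\into u(t)m(t)|\le C$ for all $t$. Choose $t_1<s_0/2$ and $t_2>T-s_0/2$ with $\into F(m(t_i))\le C$, and let $t\in[s_0,T-s_0]$. By Lemma \ref{heat} there are curves with bounded action from $m(t_1)$ to the uniform measure on $[t_1,t]$, and from the uniform measure to $m(t_2)$ on $[t,t_2]$. Using them in \eqref{verif} we get $|\into u(t)|\le C$. Integrating the first equation of \eqref{sys} then gives $\iint_{Q_{s_0}}H(Du)\le C$. By the Poincar\'e inequality, $\iint_{Q_{s_0}}|u|\le C$.

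\emph{Step 2 (the upper bound).} Let $U=U(s)=\max(1,\max_{Q_s}u)$ and $\ell=(1-\eta)U$. In $Q_s$ define $z=u-\ell$, and for $k>0$ let $\zeta=(z-k)_+$. Choose $B=CU/\delta\ge U$ such that $|V|+|\ell'|\le B$. By \eqref{cons} and \eqref{Xid},
\[
0=\iint_{A_k}m\,(w+V+L(b)+\ell')\ge\iint_{A_k}m\,(w-B).
\]
Let $r=g^{-1}(B)$. Where $w>B$ we have $m\ge r$. Where $w\le B$ we have $m\le re^{-(B-w)/\vep}$, so that $m(B-w)\le\vep r$. Hence
\[
\iint_{A_k}(w-B)_+\le\vep|A_k| .
\]
In $A_k$ we have $-\zeta_t+H(D\zeta)\le2B+(w-B)_+$. Since $\iint\zeta_t=0$, it follows that $\iint H(D\zeta)\le CB|A_k|$ and $\iint|\zeta_t|=2\iint(\zeta_t)_-\le CB|A_k|$. Also $\zeta\le B$. Thus Lemma \ref{DG} applies with $a=1$ and $R=CB$. Step 1 gives $|A_k|\le C/k$, and so
\[
U(s+\delta)\le k+C\delta^{-1}k^{-\sigma}U(s)\qquad\text{for all }k\ge1 .
\]
Choosing $k$ to be a large multiple of $\delta^{-1/\sigma}$, we obtain \eqref{iter} for $U$, which gives the upper bound.

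For the lower bound, apply Step 2 to $(-u(T-t,x),m(T-t,x))$. This pair solves \eqref{sys} with Hamiltonian $H(-p)$ and potential $V(T-t,x)$.
\end{proof}

\section{Second order identities and density estimates}\label{dens}

We introduce the notations
\[
\Gamma(\phi,\zeta)=\chi^{-1}X\phi\,X\zeta+SD\phi\cdot D\zeta,\qquad\Gamma(\phi)=\Gamma(\phi,\phi),\qquad J^2=|D^2u|^2+\chi^{-1}|Dw|^2 .
\]
Since $Xh=-b\cdot D(w+V)$ and $Dh=D^2u\,b$, we have
\begin{equation}\label{Gh}
\Gamma(h)\le Ch\,(1+J^2).
\end{equation}

\begin{lemma}\label{second}
Let $\zeta\ge0$ be Lipschitz with compact support in time. Then
\begin{equation}\label{ut}
\iint m\big(\Gamma(u_t,\zeta)+\chi^{-1}V_t\,X\zeta\big)=0,
\end{equation}
and both $\phi=w$ and $\phi=h$ satisfy
\begin{equation}\label{basic}
\iint m\big(\Gamma(\phi,\zeta)+c\,\zeta J^2\big)\le C\iint m\Big(\zeta\big(h+\chi^{-1}h^2\big)+h\,\Gamma(\zeta)^{1/2}\Big).
\end{equation}
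\end{lemma}

\begin{proof}
Let $\partial$ be any partial derivative. We have $\partial m=m\chi^{-1}\partial w$ and $\partial w=-X\partial u-\partial V$. Differentiating the continuity equation gives
\begin{equation}\label{lin}
mX(\chi^{-1}\partial w)-\dive(mSD\partial u)=0 .
\end{equation}
On $\partial\Omega$ we have $SDu_t\cdot\nu=\partial_t(b\cdot\nu)=0$. So \eqref{ut} follows on taking $\partial=\partial_t$ and testing with $\zeta$.

Next take $\partial=\partial_{x_k}$, test with $b_k\zeta$, and sum over $k$. Using $Xb=-SD(w+V)$ we find
\begin{equation}\label{idh}
\iint m\big(-\chi^{-1}(b\cdot Dw)X\zeta+SDh\cdot D\zeta+\zeta\,\mathcal K\big)=\int\!\!\int_{\partial\Omega}m\zeta\,SDh\cdot\nu,
\end{equation}
where
\[
\mathcal K=\tr\big((SD^2u)^2\big)+\chi^{-1}SDw\cdot D(w+V)\ge cJ^2-C .
\]
Since $-b\cdot Dw=Xh+b\cdot DV$, the first two terms in \eqref{idh} add up to $\Gamma(h,\zeta)+\chi^{-1}(b\cdot DV)X\zeta$. If we subtract \eqref{ut} from \eqref{idh}, they are replaced by $\Gamma(w,\zeta)+SDV\cdot D\zeta$. In both cases the term containing $DV$ is bounded by $Ch\Gamma(\zeta)^{1/2}$.

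It remains to estimate the boundary term. The field $b$ is tangent to $\partial\Omega$, and differentiating $b\cdot\nu=0$ along it gives $SDh\cdot\nu=((b\cdot D)b)\cdot\nu=-D\nu\,b\cdot b\le Ch$. By the trace inequality in $W^{1,1}(\Omega)$,
\[
\int_{\partial\Omega}m\zeta h\le C\into m\big(\zeta h+\zeta h\chi^{-1/2}J+\zeta h^{1/2}J+h|D\zeta|\big).
\]
Young's inequality now gives \eqref{basic}.
\end{proof}

The boundary has produced the term $h^2$ in \eqref{basic}. The next lemma controls it by using \eqref{basic} together with the bound on $u$.

\begin{lemma}\label{moments}
Suppose that $\chi\le\Lambda$ in $Q_s$, with $\Lambda\ge1$. Then, for every $n\ge1$,
\[
\iint_{Q_{s+\delta}}m\,h^n\le C_n\,(\Lambda\delta^{-2})^n .
\]
\end{lemma}

\begin{proof}
Let $n\ge2$ be an integer and $\vartheta=\eta^{2n+2}$. Take $\phi=h$ and $\zeta=\vartheta h^{n-2}$ in \eqref{basic}. By \eqref{Gh},
\[
\Gamma(h,\zeta)\ge-C|\vartheta'|h^{n-3/2}(1+J),\qquad h\Gamma(\zeta)^{1/2}\le C|\vartheta'|h^{n-1}+C\vartheta h^{n-3/2}(1+J).
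\]
Therefore, by Young's inequality,
\begin{equation}\label{m1}
\iint m\vartheta h^{n-2}J^2\le C\delta^{-2}\iint m\,\eta^{2n}h^n .
\end{equation}
On the other hand, \eqref{cons} applied to $u\vartheta h^n$ reads
\[
\iint m\vartheta h^n\,(w+V+L(b))=\iint m\,u\,X(\vartheta h^n).
\]
We have $V+L(b)\ge2ch-C$. Moreover $mh^n(w+ch)\ge-C$: indeed, where $w<-ch$, the inequality $m\le Ce^{w/\vep}$ gives $mh^n|w|\le Ce^{w/\vep}|w|^{n+1}\le C$. On the right-hand side we use $|u|\le C$ and $|Xh|\le C\sqrt{\Lambda h}\,(1+J)$. This gives
\[
\iint m\vartheta h^{n+1}\le C+C\sqrt\Lambda\,\delta^{-1}\iint m\eta^{2n}h^n+C\sqrt\Lambda\iint m\vartheta h^{n-1/2}J .
\]
The last term is at most $\frac12\iint m\vartheta h^{n+1}+C\Lambda\iint m\vartheta h^{n-2}J^2$. With \eqref{m1} we get
\[
\iint m\,(\eta^2h)^{n+1}\le C+C\Lambda\delta^{-2}\iint m\,(\eta^2h)^n .
\]
Since $m$ has unit mass, Young's inequality gives the claim for the exponent $n+1$. The other exponents follow by H\"older's inequality.
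\end{proof}

\begin{proposition}\label{mbound}
We have $m\le C$ in $Q_{2s_0}$.
\end{proposition}

\begin{proof}
Let $M=M(s)=\max_{Q_s}m$. We prove \eqref{iter} for $M$, and we may suppose $M\ge4$. Set $\Lambda=\max(1,\sup_{(0,M]}\chi)$. By \eqref{fdoub} we have $\chi\ge c\Lambda$ on $[M/4,M]$, so that
\begin{equation}\label{levels}
g(M)-g(M/4)\le C\Lambda,\qquad g(M/2)-g(M/4)\ge c\Lambda .
\end{equation}
Let $k_0=g(M/4)$ and $\ell=(1-\eta)(g(M)-k_0)$. In $Q_s$ define $z=w-\ell$, and $\zeta=(z-k)_+$ for $k\ge k_0$. In $A_k$ we have $M/4\le m\le M$, $c\Lambda\le\chi\le\Lambda$ and $\zeta\le C\Lambda$. There we also have
\[
\Gamma(w,\zeta)=\Gamma(\zeta)+\chi^{-1}\ell'X\zeta\ge\tfrac12\Gamma(\zeta)-C\Lambda\delta^{-2}.
\]
Put $Y=h+\Lambda\delta^{-2}$. Inequality \eqref{basic} with $\phi=w$, divided by $M$, gives
\[
\iint\Gamma(\zeta)\le C\iint_{A_k}Y^2 .
\]
Since $m\ge1$ in $A_{k_0}\subset Q_{s+\delta/2}$, Lemma \ref{moments} yields $\|Y\|_{L^n(A_{k_0})}\le C_n\Lambda\delta^{-2}$. From $\zeta_t=X\zeta+b\cdot D\zeta$ we get $\Lambda^{-1/2}|\zeta_t|+|D\zeta|\le C(Y/\Lambda)^{1/2}\Gamma(\zeta)^{1/2}$. By H\"older's inequality with $n=3(d+1)$,
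\[
\iint\big(\Lambda^{-1/2}|\zeta_t|+|D\zeta|+\zeta\big)\le C\Lambda^{-1/2}\Big(\iint_{A_k}Y\Big)^{\frac12}\Big(\iint_{A_k}Y^2\Big)^{\frac12}+C\Lambda|A_k|\le C\Lambda\delta^{-3}|A_k|^{1-\sigma}.
\]
The bound on $m\chi$ in \eqref{energy} gives $|A_{k_0}|\le C/(M\Lambda)$. Hence Lemma \ref{DG}, with $a=\Lambda^{1/2}$, implies
\[
w\le g(M/4)+C\Lambda\delta^{-3}M^{-\sigma}\qquad\text{in }Q_{s+\delta}.
\]
By \eqref{levels}, either $M\le C\delta^{-3/\sigma}$ or $M(s+\delta)\le M/2$. In both cases \eqref{iter} holds.
\end{proof}

We can now show that the density is small where the gradient is large.

\begin{proposition}\label{decay}
For every $N\ge1$ we have $w+N\log h\le C_N$ in $Q_{2s_0}$. Consequently $mh^n\le C_n$ in $Q_{2s_0}$ for every $n$.
\end{proposition}

\begin{proof}
Here the constants may depend on $N$. By Proposition \ref{mbound} and Lemma \ref{moments}, in $Q_{s_0}$ we have
\[
m\le C,\qquad\chi\le C,\qquad ce^{w/\vep}\le m\le Ce^{w/\vep},\qquad\iint_{Q_{s_0}}mh^n\le C_n .
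\]
Let $Z=Z(s)=\max(1,\max_{Q_s}(w+N\log h))$ and $\ell=(1-\eta)Z$. In $Q_s$ define $z=w+N\log h-\ell$, and $\zeta=(z-k)_+\le Z$ for $k>0$. In $A_k$ we have $m\ge ch^{-N/\vep}$ and $h\ge ce^{k/N}$. It follows that $h$ and $1/m$ are bounded in $L^n(A_k)$ for every $n$, and that $|A_k|\le C/k$.

We add the inequalities \eqref{basic} for $w$, tested with $\zeta$, and for $h$, tested with $N\zeta/h$. This gives
\[
\iint m\big(\Gamma(z+\ell,\zeta)+c\zeta J^2\big)\le C\iint m\big(\zeta h^2+h\Gamma(\zeta)^{1/2}+\zeta h^{-2}\Gamma(h)+\zeta h^{-1}\Gamma(h)^{1/2}\big).
\]
By \eqref{Gh}, the last two terms in the integrand are at most $C\zeta(1+J^2)h^{-1/2}$. If $k\ge k_1$, for a suitable constant $k_1$, then $h$ is so large in $A_k$ that the part containing $J^2$ is absorbed on the left. We obtain
\[
\iint m\,\Gamma(\zeta)\le C\,(Z/\delta)^2\iint_{A_k}h^2\qquad\text{for }k\ge k_1 .
\]
Since $|\cD\zeta|\le Ch^{1/2}\Gamma(\zeta)^{1/2}$, H\"older's inequality gives
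\[
\iint\big(|\cD\zeta|+\zeta\big)\le C\,\frac Z\delta\Big(\iint_{A_k}h^2\Big)^{\frac12}\Big(\iint_{A_k}\frac hm\Big)^{\frac12}+Z|A_k|\le C\,\frac Z\delta\,|A_k|^{1-\sigma}.
\]
By Lemma \ref{DG}, $Z(s+\delta)\le k+C\delta^{-1}k^{-\sigma}Z(s)$ for all $k\ge\max(1,k_1)$. We conclude by \eqref{iter}, as in Proposition \ref{ubound}.
\end{proof}

\section{Gradient estimate and positivity}\label{grad}

Inserting $w=-u_t+H(Du)-V$ in the last identity of \eqref{Xid}, we get the elliptic equation
\begin{equation}\label{ell}
\cD^2u\,[(1,-b)]+\chi\,\tr(SD^2u)=-XV,
\end{equation}
where $A[\xi]$ stands for $A\xi\cdot\xi$.

\begin{theorem}\label{lip}
We have $|Du|\le C$ in $Q_{2s_0}$.
\end{theorem}

\begin{proof}
\emph{Step 1 (the test function).} In $Q_{s_0}$ we know that
\begin{equation}\label{known}
\operatorname{osc}u\le\omega,\qquad\vep\le\chi\le C,\qquad m^\gamma\le Ch^{-1/2},
\end{equation}
for some constant $\omega$. Since $\Omega$ is smooth, there is $C_\Omega$ such that
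\begin{equation}\label{ext}
(x-y)\cdot\nu(x)\ge-C_\Omega|x-y|^2\qquad\text{for }x\in\partial\Omega,\ y\in\oo .
\end{equation}
Choose $C_H$ with $|H_p|^2\le C_HH$, and $K_0$ with $\alpha_HK_0>C_\Omega C_H$. Fix a smooth function $\varphi\ge0$ on $\oo$ such that $D\varphi=K_0\nu$ on $\partial\Omega$. Let $\varrho(t)=(t-s_0)(T-s_0-t)/T^2$. For a constant $K\ge1$, to be chosen below, we define
\[
\lambda(t,x,y)=Ke^{K\omega}\,\varrho(t)^{-2}e^{\varphi(x)+\varphi(y)},\qquad\psi=\log\lambda,
\]
\[
\Phi(t,x,y,\tau)=u(t,x)-u(t,y)-\tau L\Big(\frac{x-y}\tau\Big)-\frac1K\log(1+\lambda\tau),
\]
for $s_0<t<T-s_0$, $x,y\in\oo$ and $\tau>0$. In this proof, $c$ and $C$ do not depend on $K$.

We claim that $\Phi\le0$ if $K$ is large enough. Once this is known, we take $x\in\Omega$ and $y=x-\tau q$, divide by $\tau$, and let $\tau\to0$. This gives $q\cdot Du-L(q)\le\lambda(t,x,x)/K$ for all $q$. Hence $H(Du)\le e^{K\omega+2\varphi}\varrho^{-2}$, which proves the theorem.

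Suppose then that $\sup\Phi>0$. Along a maximizing sequence, $|x-y|$ stays away from zero by the uniform continuity of $u$. Also $|x-y|^2\le C\omega\tau$ and $1+\lambda\tau\le e^{K\omega}$. So $\tau$ stays in a compact subset of $(0,\infty)$, and $t$ in a compact subset of $(s_0,T-s_0)$. Thus the supremum is attained at some point $(t,x,y,\tau)$. At this point we set
\[
q=\frac{x-y}\tau,\qquad p=L_v(q),\qquad E=\frac\lambda{K(1+\lambda\tau)},\qquad\rho=\tau E .
\]
Then $H_p(p)=q$, and the condition $\Phi_\tau=0$ reads $H(p)=E$. By the choice of $\lambda$,
\begin{equation}\label{E}
E\ge\varrho(t)^{-2}\ge1,\qquad\rho\le\frac1K\le1,\qquad|q|^2\le C_HE .
\end{equation}

\emph{Step 2 (the lateral boundary).} If $x\in\partial\Omega$, then $D_x\Phi=\kappa\nu(x)$ with $\kappa\ge0$. This means that $Du(t,x)=p+(K_0\rho+\kappa)\nu(x)$. By \eqref{H}, \eqref{ext} and \eqref{E},
\[
H_p(Du(t,x))\cdot\nu(x)\ge q\cdot\nu(x)+\alpha_HK_0\rho\ge(\alpha_HK_0-C_\Omega C_H)\rho>0,
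\]
which contradicts the boundary condition. If $y\in\partial\Omega$, then $Du(t,y)=p-(K_0\rho+\kappa)\nu(y)$ with $\kappa\ge0$, and in the same way $H_p(Du(t,y))\cdot\nu(y)<0$. So both points are interior, and
\begin{equation}\label{first}
Du(t,x)=p+\rho D\varphi(x),\qquad Du(t,y)=p-\rho D\varphi(y),\qquad u_t(t,x)-u_t(t,y)=\rho\,\psi_t .
\end{equation}

\emph{Step 3 (comparison of the coefficients).} The superscripts $x,y$ denote values at $(t,x)$ and $(t,y)$. By \eqref{first} and \eqref{H}, both $h^x$ and $h^y$ are comparable to $E$, and
\[
|b^x-b^y|+|S^x-S^y|\le C\rho .
\]
We have $|\psi_t|^2+|\psi_{tt}|\le C\varrho^{-2}\le CE$ and $|x-y|=\tau|q|\le C\rho$. Hence \eqref{first} also gives $|w^x-w^y|\le C\rho\sqrt E$.

As a function of $w=g(r)$, the coefficient $\chi$ has derivative $r\chi'(r)/\chi(r)$. By \eqref{f0} and \eqref{known}, this is $O(r^\gamma)=O(E^{-1/2})$ for $r$ between $m^x$ and $m^y$. Therefore $|\chi^x-\chi^y|\le C\rho$. The matrices $\Sigma=(\chi S)^{1/2}$ are bounded and uniformly positive, and we conclude that
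\begin{equation}\label{mismatch}
\frac1\tau\big(|b^x-b^y|^2+|\Sigma^x-\Sigma^y|^2\big)\le C\frac{\rho^2}\tau\le CE .
\end{equation}

\emph{Step 4 (second variations).} We move the maximum point along a straight line with velocity $(\dot t,\dot x,\dot y,\dot\tau)$, and denote by $\dot\psi,\ddot\psi$ the derivatives of $\psi$ along it. The second derivative of $\tau L((x-y)/\tau)$ is $\tau^{-1}L_{vv}(q)[\dot x-\dot y-q\dot\tau]$. The second derivative of $K^{-1}\log(1+\tau e^\psi)$ is
\[
-KE^2\dot\tau^2+\frac{2E\dot\tau\dot\psi+\rho\dot\psi^2}{1+\lambda\tau}+\rho\ddot\psi\ \le\ -\frac K2E^2\dot\tau^2+3\dot\psi^2+|\ddot\psi| .
\]
Since we are at an interior maximum,
\begin{equation}\label{secondvar}
\cD^2u(t,x)[(\dot t,\dot x)]-\cD^2u(t,y)[(\dot t,\dot y)]\le\frac C\tau|\dot x-\dot y-q\dot\tau|^2-\frac K2E^2\dot\tau^2+3\dot\psi^2+|\ddot\psi| .
\end{equation}
Note that $q\neq0$, because $H(p)=E>0$. Choose an orthonormal basis $e_1,\dots,e_d$ such that $\Sigma^xe_1=\beta q$ with $\beta>0$. By \eqref{E}, $\beta^2\ge c/E$. We use \eqref{secondvar} with the $d+1$ velocities
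\[
(1,-b^x,-b^y,0),\qquad(0,\Sigma^xe_1,-\Sigma^ye_1,2\beta),\qquad(0,\Sigma^xe_i,\Sigma^ye_i,0)\quad(2\le i\le d).
\]
The corresponding values of $\dot x-\dot y-q\dot\tau$ are $b^y-b^x$, $(\Sigma^y-\Sigma^x)e_1$ and $(\Sigma^x-\Sigma^y)e_i$. In every case $\dot\psi^2+|\ddot\psi|\le CE$. The second velocity contributes $-2KE^2\beta^2\le-cKE$.

We add the $d+1$ inequalities. On the left we find the difference of the left-hand sides of \eqref{ell} at $(t,x)$ and at $(t,y)$. So, by \eqref{mismatch},
\[
-C\sqrt E\le(XV)^y-(XV)^x\le CE-cKE .
\]
Since $E\ge1$, this is impossible when $K$ is large. The claim follows.
\end{proof}

\begin{theorem}\label{apriori}
Assume \eqref{H}, \eqref{f0} and \eqref{fdoub}. Every smooth solution of \eqref{sys} satisfying \eqref{class} obeys $|u|+|\cD u|+m+1/m\le C$ in $Q_{2s_0}$. For each $\alpha\in(0,1)$, the norm $\|u\|_{C^{2,\alpha}(Q_{2s_0})}$ is bounded by a constant which depends, in addition, on $\alpha$ and $\|V\|_{W^{2,\infty}}$. The higher norms of $u$ are bounded in terms of higher norms of $V$.
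\end{theorem}

\begin{proof}
It remains to bound $m$ from below. In $Q_{s_0}$ both $b$ and $\chi$ are bounded, so $\Gamma$ is a uniformly elliptic form in the variables $(t,x)$. Let $\xi=e^{-u_t/\vep}$. The ratio $m/\xi=\exp\big((H(Du)-V-f(m))/\vep\big)$ lies between two positive constants, and \eqref{ut} becomes
\[
\iint\frac m\xi\,\big(\vep\,\Gamma(\xi,\zeta)-\chi^{-1}V_t\,\xi\,X\zeta\big)=0 .
\]
Thus $\xi>0$ solves a linear, homogeneous, uniformly elliptic equation in divergence form, with bounded coefficients and with the natural boundary condition. The Harnack inequality \cite[Theorem 8.20]{GT} applies in the interior. It also applies at $\partial\Omega$, after flattening the boundary and reflecting evenly. Since $\Omega$ is connected, $\max\xi\le C\min\xi$ over $Q_{2s_0}$. As $\max m\ge1/|\Omega|$, we get $m\ge c$, and then $|u_t|\le C$.

The system is the conormal problem for the equation $\dive_{t,x}\mathbf A(t,x,\cD u)=0$, where
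\[
\mathbf A=g^{-1}(-u_t+H(Du)-V)\,\big(-1,H_p(Du)\big).
\]
The derivative of $\mathbf A$ with respect to $\cD u$ is the matrix of the form $m\Gamma$. It is uniformly positive on bounded sets of gradients. For such problems a Lipschitz bound implies a local H\"older bound for $\cD u$ up to the boundary; see \cite[Chapter 10]{LU} or \cite[Theorem 2]{Li}. In boundary coordinates, the tangential derivatives of $u$ then solve linear conormal problems with H\"older coefficients, and the second normal derivative is given by the equation. The remaining bounds follow from Schauder theory.
\end{proof}

\section{Existence results}\label{exi}

\subsection{Time-periodic solutions}

We approximate the planning problem by problems which are periodic in time, so that the space-time domain has no corners. For $f=0$ and without boundary, such problems arise in Evans' approach to weak KAM theory \cite{Ev,SM}. We call \emph{loop} an admissible curve on $[-T,T]$ with $\mu(-T)=\mu(T)$.

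\begin{proposition}\label{periodic}
Assume \eqref{H}, \eqref{f0} and \eqref{fdoub}. Let $V\in C^\infty(\R\times\oo)$ be $2T$-periodic in time. Then \eqref{sys} has a smooth solution on $\R\times\oo$ such that $m>0$, $\into m(t)=1$, and $m$ and $\cD u$ are $2T$-periodic. The pair $(m,H_p(Du))$ is the unique minimizer of $\cB$ among loops.
\end{proposition}

\begin{proof}
We look for $u=\tilde u-\kappa t$, where $\kappa\in\R$ and $\tilde u$ is periodic with zero mean. For such a solution, the bracket in \eqref{verif} equals $-2T\kappa$ for every loop. This proves the last assertion. Comparing with the constant uniform loop, we also get a bound for the action in terms of $\|V\|_\infty$.

Let $\mathcal I$ be the set of $\theta\in[0,1]$ for which there is a solution with potential $\theta V$. It contains $0$, with $\tilde u=0$ and $\kappa=g(1/|\Omega|)$. It is closed by Theorem \ref{apriori}, applied on all time intervals of length $T$.

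To see that $\mathcal I$ is open, put $m=g^{-1}(-u_t+H(Du)-\theta V)$ and $b=H_p(Du)$, and consider the map
\[
(\tilde u,\kappa)\longmapsto\Big(m_t-\dive(mb),\ \ mb\cdot\nu|_{\partial\Omega},\ \ \iint m\Big).
\]
It is smooth, also with respect to $\theta$. It sends $C^{2,\alpha}\times\R$ into the subspace of $C^{\alpha}\times C^{1,\alpha}\times\R$ where the integrals of the first two components add up to zero. The weak form of its linearization at a solution is $\iint m\Gamma(\phi,\zeta)$, acting on functions $\phi,\zeta$ which are sums of a periodic function with zero mean and a multiple of $t$. This form is coercive on the corresponding $H^1$ space. By the Lax--Milgram lemma and Schauder theory, the linearization is an isomorphism.

The implicit function theorem gives $C^{2,\alpha}$ solutions for nearby values of $\theta$. They are smooth by elliptic regularity, and they have unit mass because the mass is constant in time. Hence $\mathcal I=[0,1]$.
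\end{proof}

\subsection{Proof of the main theorems}

Fix functions $V_n\in C^\infty(\oo)$, bounded in $W^{2,\infty}(\Omega)$ and converging to $V$ in $C^1(\oo)$. If $V$ is smooth, take $V_n=V$.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1 (existence under \eqref{fdoub}).} Take a curve from $m_0$ to $m_1$ with action at most $\inf\cB+1$. Extend it to a loop $(\bar m,\bar v)$ by time reversal. Let $(\phi_j)$ be a sequence in $C_c^\infty((-T,0)\times\Omega)$ which is dense for the uniform norm. Let $(m_n,v_n)$ minimize, among loops, the functional
\[
\iint\big(mL(v)+F(m)+V_nm\big)+\frac n2\sum_{j\le n}\Big(\iint\phi_j\,(m-\bar m)\Big)^2 .
\]
The first term is convex in $(m,mv)$ and the second one is differentiable. Therefore $(m_n,v_n)$ also minimizes, among loops, the action with the smooth potential
\[
W_n=V_n+n\sum_{j\le n}\Big(\iint\phi_j\,(m_n-\bar m)\Big)\phi_j ,
\]
which we extend periodically. By Proposition \ref{periodic}, $v_n=H_p(Du_n)$, where $(u_n,m_n)$ is a smooth positive solution with potential $W_n$.

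Comparison with $(\bar m,\bar v)$ bounds both terms of the functional uniformly in $n$. Since $W_n=V_n$ for $t\in(0,T)$, Theorem \ref{apriori} applies on $(0,T)$ with constants independent of $n$, after adding a constant to $u_n$. Along a subsequence, the loops converge to a loop $(m,v)$, and $u_n\to u$ in $C^2_{loc}((0,T)\times\oo)$. The pair $(u,m)$ solves \eqref{sys}, it has the stated regularity and bounds, and $v=H_p(Du)$ for $0<t<T$.

The bound on the penalization gives $\iint\phi_j(m-\bar m)=0$ for all $j$. So $m=\bar m$ on $[-T,0]$, and by continuity in time $m(0)=m_0$ and $m(T)=m_1$. Now let $(\mu,v')$ be any admissible curve from $m_0$ to $m_1$ on $[0,T]$. Joined to the restriction of $(m,v)$ to $[-T,0]$, it forms a loop on which the penalization vanishes. By minimality and lower semicontinuity,
\[
\cB_{[-T,0]}(m,v)+\cB_{[0,T]}(m,v)\le\cB_{[-T,0]}(m,v)+\cB_{[0,T]}(\mu,v').
\]
Thus $(m,v)$ is a minimizer on $[0,T]$.

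\emph{Step 2 (convex domains, without \eqref{fdoub}).} We use the following result of Porretta \cite[Proposition 5.2]{Po}, which does not require $H$ to be radial. Let $\Omega$ be convex, let $V=V(x)$, and suppose that \eqref{H} holds and $g'(r)\ge\vep/r$. If $(u,m)$ is a $C^2\times C^1$ solution with unit mass on $[t_1,t_2]\times\oo$, then $m$ is bounded on each compact subinterval of $(t_1,t_2)$. The bound depends only on the two intervals and on $\Omega,\vep,\alpha_H,\beta_H,\|DV\|_\infty$.

Choose smooth nondecreasing functions $f_n\uparrow f$, with $f_n=f$ on $(0,n]$ and $f_n$ constant on $[n+1,\infty)$. Each $f_n$ satisfies \eqref{f0} and \eqref{fdoub}. Let $(u_n,m_n)$ be the smooth solution given by Step 1 for $f_n$ and $V_n$. Its action is at most $\inf\cB+o(1)$.

By the result just quoted, for each small $s>0$ there is an integer $N$ such that $m_n\le N$ in $Q_s$ for all $n$. For $n\ge N$, the pair $(u_n,m_n)$ therefore solves the system in $Q_s$ with the fixed function $f_N$, and Theorem \ref{apriori} applies on $(s,T-s)$. So a subsequence converges, after normalization, to a solution $(u,m)$ of \eqref{sys} with the stated regularity, bounds and marginals. By lower semicontinuity, its action computed with any $f_N$ is at most $\inf\cB$. Letting $N\to\infty$, we see that it is a minimizer.

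\emph{Step 3 (uniqueness).} The minimizing density is unique because $F$ is strictly convex. The velocity is then unique because $m>0$ and $L$ is strictly convex. The pair $(m,v)$ determines $Du$ and $u_t$, hence $u$ up to a constant.

Finally, let $(u,m)$ be any positive classical solution with finite action and with the given marginals. By \eqref{verif}, it minimizes the action on $[\delta,T-\delta]$ between $m(\delta)$ and $m(T-\delta)$. Given a competitor $\mu$ on $[0,T]$, we form a curve on $[\delta,T-\delta]$ in three pieces. It runs backwards along $m$ from $m(\delta)$ to $m_0$ in time $\delta$, follows $\mu$ rescaled to $[2\delta,T-2\delta]$, and runs backwards along $m$ from $m_1$ to $m(T-\delta)$. As $\delta\to0$, its action tends to that of $\mu$. Hence $(m,H_p(Du))$ is the minimizer.

The assertions on the finiteness of $\min\cB$ were proved in Lemma \ref{heat}.
\end{proof}

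Theorem \ref{thm1} is the case $H(p)=|p|^2/2$, $f=0$, in which \eqref{model} and \eqref{action} differ by a constant.

\subsection{Extensions and further comments}

\paragraph{Terminal costs.} Suppose that the condition $m(T)=m_1$ is replaced by a cost depending on $m(T)$. A minimizer with finite action is then optimal between its own endpoints. So it is positive and regular for $0<t<T$ under the assumptions of Theorem \ref{thm2}, whatever the terminal cost and the initial measure.

\paragraph{Sharpness.} The exponent $2/d$ in Theorem \ref{thm2} is optimal. Let $f(r)=r^\theta$ and $m_0=\delta_{x_0}$, and along an admissible curve set $R(t)^2=\int|x-x_0|^2\,dm(t)$. Then $|R'|^2\le\into m|v|^2$. At least half of the mass lies in $B_{2R}(x_0)$, so $\into m^{1+\theta}\ge cR^{-d\theta}$. The action is therefore at least $c\int_0^T|R'|R^{-d\theta/2}dt-C$, which is infinite for $\theta\ge2/d$ because $R(0)=0$.

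The entropy term is also needed. For $\vep=0$ and $f(r)=r^\theta$ the support can propagate with finite speed and form a free boundary; see \cite{CMP,Mu26}.

\paragraph{Open questions.} We do not know whether \eqref{fdoub} can be removed in non-convex domains. We have not proved regularity up to $t=0,T$ for positive smooth marginals when $\Omega$ is not convex or $H$ is not radial. Finally, the proof of Theorem \ref{lip} uses the oscillation of $u$ over the whole of $\Omega$, so it does not cover general marginals in $\R^d$.

\end{document}
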